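# Square-free Gröbner degenerations and the Lyubeznik spectral sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alanís-López, Núñez-Betancourt and Ramírez-Moreno proved that a square-free Gröbner degeneration of an equidimensional ideal preserves the number of components of each connectedness graph. These numbers form one entry of the Lyubeznik spectral sequence, read on successive pages. We prove that in positive characteristic the entire spectral sequence is preserved, and with it every Lyubeznik number. In characteristic zero we prove that the spectral sequence of the initial ideal is the weight-zero part of that of the ideal, and we determine exactly which Lyubeznik numbers are always preserved. Equidimensionality is not needed, and the invariance statements extend to F-pure and Du Bois weight degenerations. We also prove, in every characteristic, that a smooth connected projective variety with a square-free initial ideal is arithmetically Cohen–Macaulay.

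## 1. Introduction

Let $S=k[x_1,\dots,x_n]$ be a standard graded polynomial ring over a field, with homogeneous maximal ideal $\mathfrak m$. Let $I\subseteq\mathfrak m$ be a homogeneous ideal and $d=\dim S/I$. The Lyubeznik numbers [Ly] are
$$\lambda_{i,j}(S/I)=\dim_k\operatorname{Ext}^i_S(k,H^{n-j}_I(S)).$$
They vanish unless $0\le i\le j\le d$.

For equidimensional $I$ and $1\le h\le d$, let $\Gamma_h(I)$ be the graph on the irreducible components of $V(I)\subseteq\mathbb A^n$ in which two components are adjacent if they meet in dimension at least $d-h$ [NSW]. We write $\#$ for the number of connected components.

### Previous results

Suppose that $J=\operatorname{in}_<(I)$ is square-free.

* Conca and Varbaro [CV] proved that $H^i_{\mathfrak m}(S/I)$ and $H^i_{\mathfrak m}(S/J)$ have the same Hilbert function.
* The main theorem of [ANR] states that $\#\Gamma_h(I)=\#\Gamma_h(J)$ for equidimensional $I$. It is used there to show that the three numbers $\lambda_{0,1},\lambda_{1,2},\lambda_{d,d}$ are preserved.
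* In characteristic $p>0$, Nadi and Varbaro [NV] proved $\lambda_{i,j}(S/I)\le\lambda_{i,j}(S/J)$, with equality when $S/I$ is generalized Cohen–Macaulay. They showed that this inequality fails in characteristic zero.
* Over $\mathbb C$, Ramkumar [Ra] proved that $W_0$ and $\operatorname{Gr}_F^0$ of the singular cohomology of $\operatorname{Proj}S/I$ are preserved.

### New results

Put $\omega=S\,dx$, where $dx=dx_1\wedge\dots\wedge dx_n$ has degree $n$. The *Lyubeznik spectral sequence* $L(I)$ is
$$L_2^{i,j}(I)=H^i_{\mathfrak m}(H_I^{n-j}(\omega))_0\ \Longrightarrow\ H_{\mathfrak m}^{n+i-j}(\omega)_0,\qquad d_r\colon L_r^{i,j}\to L_r^{i+r,\,j+r-1}.$$
One has $\dim L_2^{i,j}(I)=\lambda_{i,j}(S/I)$. Over $\mathbb C$ the terms carry mixed Hodge structures [GS], with weight filtration $W$.

For equidimensional $I$ over an algebraically closed field, Proposition 6.1 gives
$$\#\Gamma_h(I)=\dim L_{h+1}^{d,d}(I).$$
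So the theorem of [ANR] concerns the single position $(d,d)$. We treat all positions. Set
$$\Sigma=\{(i,j):0\le i\le j\le i+1\}\cup\{(0,2),(1,3)\}.$$

**Theorem A.** *Let $J=\operatorname{in}_w(I)$ for a weight vector $w\in\mathbb Z_{>0}^n$. There is a natural morphism of spectral sequences $\sigma\colon L(I)\to L(J)$ with the following properties.*

1. *If $\operatorname{char}k=p>0$ and $S/J$ is F-pure, then $\sigma$ is an isomorphism. In particular,*
$$\lambda_{i,j}(S/I)=\lambda_{i,j}(S/J)\quad\text{for all }i,j.$$
2. *If $\operatorname{char}k=0$ and $S/J$ is Du Bois, then $\sigma$ is bijective on $L_r^{i,j}$ for all $r\ge2$ and all $(i,j)\in\Sigma$. Over $\mathbb C$ it induces an isomorphism $L(I)/W_{-2}\cong L(J)/W_{-2}$.*
3. *If $\operatorname{char}k=0$ and $J$ is a square-free monomial ideal, then $\sigma$ is split surjective, so $\lambda_{i,j}(S/I)\ge\lambda_{i,j}(S/J)$ for all $i,j$. Over $\mathbb C$ it induces $\operatorname{Gr}^W_0L(I)\cong L(J)$.*
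4. *The set $\Sigma$ is optimal. If $\operatorname{char}k=0$, $0\le i\le j$ and $(i,j)\notin\Sigma$, then some equidimensional ideal $I$ with a square-free initial ideal $J$ has $\lambda_{i,j}(S/I)>\lambda_{i,j}(S/J)$.*

Every $\operatorname{in}_<(I)$ has the form $\operatorname{in}_w(I)$. Stanley–Reisner rings are F-pure in characteristic $p$ and Du Bois in characteristic zero. Hence (1) and (2) cover all square-free Gröbner degenerations.

The diagonal positions give the theorem of [ANR] without equidimensionality. For $s\ge1$, let $G_s(I)$ be the graph on the components of $V(I)$ of dimension at least $s$, with two components adjacent if they meet in dimension at least $s-1$. In the equidimensional case $\Gamma_h=G_{d-h+1}$. Let $c$ denote the connectedness dimension: the least dimension of a closed set whose complement is disconnected or empty.

**Corollary B.** *Suppose that $J=\operatorname{in}_<(I)$ is square-free, or that $k$ is algebraically closed and $J$ is as in Theorem A(1) or (2). Then $\#G_s(I)=\#G_s(J)$ for all $s\ge1$, and*
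$$\min\{c(S/I),d-1\}=\min\{c(S/J),d-1\}.$$

The truncation at $d-1$ is necessary, as $I=(xy-z^2)$ and $J=(xy)$ show.

For smooth varieties, connectedness improves to acyclicity.

**Theorem C.** *Let $k$ be any field. Suppose that $\operatorname{Proj}S/I$ is smooth, connected and nonempty, and that $J=\operatorname{in}_<(I)$ is the Stanley–Reisner ideal of a complex $\Delta$. Then $\Delta$ is acyclic over $k$, and $S/I$ and $S/J$ are Cohen–Macaulay with negative $a$-invariant.*

This was conjectured by Constantinescu, De Negri and Varbaro [CDV], who proved it for degree reverse lexicographic orders. Ramkumar [Ra] proved it in characteristic zero, even for rational singularities; see [Ra] also for earlier work on curves. To my knowledge the general case in positive characteristic is new.

## 2. The specialization map

For a homogeneous ideal $\mathfrak a\subseteq\mathfrak m$, put
$$M^j(\mathfrak a)=H_{\mathfrak a}^{n-j}(\omega),\qquad D^j(\mathfrak a)=\operatorname{Ext}_S^{n-j}(S/\mathfrak a,\omega).$$
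A bounded complex $X$ of graded modules has a functorial spectral sequence
$$H^i_{\mathfrak m}(H^{n-j}X)\Longrightarrow H_{\mathfrak m}^{n+i-j}(X).\tag{2.1}$$
Apply this to the natural map $R\operatorname{Hom}_S(S/\mathfrak a,\omega)\to R\Gamma_{\mathfrak a}(\omega)$ and take degree zero. We obtain a morphism of spectral sequences
$$\rho_{\mathfrak a}\colon C(\mathfrak a)\to L(\mathfrak a),\qquad C_2^{i,j}(\mathfrak a)=H^i_{\mathfrak m}(D^j(\mathfrak a))_0.$$

We need the Eulerian property of Ma and Zhang [MZ] for arbitrary weights.

**Lemma 2.1.** *Grade $R=k[y_1,\dots,y_m]$ by giving the variables integer degrees, and let $dy$ have degree $\sum\deg y_l$. Let $N$ be obtained from $R\,dy$ by successively taking local cohomology with supports in homogeneous ideals. Then every nonzero homogeneous $v\in N$ killed by all the $y_l$ has degree zero.*

*Proof.* Let $\theta_e$ multiply elements of degree $a$ by $\binom ae$. On a localization $R_f\,dy$ with $f$ homogeneous, Vandermonde's identity gives
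$$[\theta_e,g]=g\sum_{l<e}\binom{\deg g}{e-l}\theta_l$$
for homogeneous $g$. So $\theta_e$ is a differential operator. Differential operators extend uniquely to localizations, so $\theta_e$ is the action of a single element of the ring $\mathscr D$ of $k$-linear differential operators on $R\,dy$. By the Čech description of local cohomology, this element acts on $N_a$ by $\binom ae$.

The standard isomorphism $\mathscr D/\mathscr D(y)\cong H^m_{(y)}(R\,dy)$ sends $1$ to $dy/(y_1\cdots y_m)$, which has degree zero. Thus $\theta_e\in\mathscr D(y)$ for $e\ge1$, and so $\theta_ev=0$. Therefore $(1+z)^{\deg v}=1$ in $k[[z]]$, which forces $\deg v=0$. ∎

The module $H^i_{\mathfrak m}(M^j(\mathfrak a))$ is a sum of $\lambda_{i,j}(S/\mathfrak a)$ copies of the injective hull $E$ of $k$ [HS, Ly]. By the lemma, its socle is exactly $L_2^{i,j}(\mathfrak a)$. If $\mathfrak a$ is also $w$-homogeneous, this socle lies in $w$-degree zero.

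Give $P=S[t]$ the bigrading $\deg x_l=(1,w_l)$, $\deg t=(0,1)$. We call the second component the $w$-degree. Let $\mathcal I\subseteq P$ be the $w$-homogenization of $I$, and put $A=P/\mathcal I$ and $\Omega=P\,dx$. Then $A$ is flat over $k[t]$, with fibre $S/J$ at $t=0$ and fibre $S/I$ at $t=1$.

Apply (2.1) to $R\operatorname{Hom}_P(A,\Omega)\to R\Gamma_{\mathcal I}(\Omega)$, and call the bidegree $(0,0)$ part $\mathcal C\to\mathcal L$. By flatness of $A$, derived reduction of this map modulo $t$ or $t-1$ gives the corresponding map for $J$ or $I$. Hence there is a commutative diagram of spectral sequences
$$\begin{array}{ccccc}
C(I)&\xleftarrow{\ a_1\ }&\mathcal C&\xrightarrow{\ a_0\ }&C(J)\\
\downarrow{\scriptstyle\rho_I}&&\downarrow&&\downarrow{\scriptstyle\rho_J}\\
L(I)&\xleftarrow{\ b_1\ }&\mathcal L&\xrightarrow{\ b_0\ }&L(J).
\end{array}$$

**Lemma 2.2.** *The map $b_1$ is an isomorphism.*

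*Proof.* Let $\mathcal N=H^i_{\mathfrak m}(H^{n-j}_{\mathcal I}(\Omega))$. The kernel and cokernel of $\mathcal N\to\mathcal N_t$ are $H^0_{(t)}(\mathcal N)$ and $H^1_{(t)}(\mathcal N)$, and both are $(\mathfrak m,t)$-torsion. Lemma 2.1, applied to $\Omega\,dt$, shows that their socles lie in $w$-degree $-1$. So both modules vanish in $w$-degree zero.

On $w$-graded $P$-modules, reduction modulo $t-1$ is the same as inverting $t$ and taking $w$-degree zero. This functor is exact and commutes with Čech complexes. Hence
$$\mathcal N_{(0,0)}\cong(\mathcal N_t)_{(0,0)}\cong L_2^{i,j}(I).$$
An isomorphism on the second page is an isomorphism on all later pages. ∎

Define $\sigma=b_0b_1^{-1}$. The diagram gives
$$\sigma\rho_Ia_1=\rho_Ja_0.\tag{2.2}$$

These constructions commute with field extension. In characteristic zero the Du Bois property is unaffected by field extension, and $I$ is defined over a finitely generated subfield of $k$. So in proving Theorem A(2) and (3) we may assume $k=\mathbb C$.

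## 3. The comparison map $\rho$

### Positive characteristic

**Proposition 3.1.** *Let $\operatorname{char}k=p>0$. Then $\rho_{\mathfrak a}$ is surjective on the second page. It is an isomorphism if $S/\mathfrak a$ is F-pure.*

*Proof.* The first assertion is close to a result of Zhang [Z2]; we give a direct argument. Let $H$ be the image of $H^i_{\mathfrak m}(D^j)$ in $H^i_{\mathfrak m}(M^j)\cong E^\lambda$, and let $\mu$ be the dimension of its socle.

The Frobenius pullback $\mathrm{Fr}^*$ is exact and commutes with Ext and local cohomology. Since $M^j=\varinjlim_e\operatorname{Ext}^{n-j}(S/\mathfrak a^{[p^e]},\omega)$, the module $E^\lambda$ is an increasing union of submodules isomorphic to $\mathrm{Fr}^{e*}H$. Each of these embeds in $\mathrm{Fr}^{e*}E^\mu\cong E^\mu$. So $\lambda\le\mu$, and $H$ contains the whole socle $L_2^{i,j}$. This proves surjectivity.

If $S/\mathfrak a$ is F-pure, De Stefani, Grifo and Núñez-Betancourt [DGN, Theorem 4.5] proved
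$$\lambda_{i,j}(S/\mathfrak a)=\dim_k\operatorname{Ext}^{n-i}_S(D^j,\omega)_0.$$
By local duality the right side is $\dim C_2^{i,j}$. So the surjection is bijective. ∎

### Characteristic zero

We use mixed Hodge modules with underlying right $\mathscr D$-modules, and the following results of Saito [S1, S2].

* **(H1)** Morphisms are strict for the filtrations $F$ and $W$. The functors $f_*$ and $f^!$ lift those for $\mathscr D$-modules, satisfy base change, and do not decrease weights. For a closed embedding $\iota$, the functor $\iota_*\iota^!$ is local cohomology.
* **(H2)** Projective direct images are strict. In particular, if $b$ is a projective map of smooth varieties and $F_{-1}M=0$, then $F_{-1}\mathcal H^ab_*M=0$ and the natural map $R^ab_*(F_0M)\to F_0\mathcal H^ab_*M$ is bijective.
* **(H3)** If $u$ is the inclusion of the complement of a smooth divisor $\{z=0\}$, then
$$F_p(u_*M)=\sum_{e\ge0}\big(V_0(u_*M)\cap u_*F_{p-e}M\big)\partial_z^e.$$
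Here $V$ is the Kashiwara–Malgrange filtration, indexed so that $z\partial_z-\alpha$ is nilpotent on $\operatorname{Gr}^V_\alpha$ ([S1, §3.2], [S2, 2.8]).

Regard $\omega$ as $\mathbb Q^H_{\mathbb A^n}(n)[n]$. It has weight $-n$, with $F_{-1}\omega=0$ and $F_0\omega=\omega$. A mixed Hodge module supported at the origin has the form $H[\partial_1,\dots,\partial_n]$, where the socle $H$ is a mixed Hodge structure and $F_p=\sum_\alpha(F_{p-|\alpha|}H)\partial^\alpha$. On $H$ we write $F^p=F_{-p}$.

By (H1), $L(\mathfrak a)$ is a spectral sequence of mixed Hodge structures. Also $M^j$ has weights $\ge-j$, so
$$L_2^{i,j}(\mathfrak a)\text{ has weights}\ge i-j.\tag{3.1}$$

We also use [MP, Theorems A and C]:

* **(H4)** One has $F_{-1}M^j(\mathfrak a)=0$. If $S/\mathfrak a$ is Du Bois, then $D^j(\mathfrak a)\to M^j(\mathfrak a)$ is injective with image $F_0M^j(\mathfrak a)$.

The next statement is related to the restriction formulas of Chen and Dirks [CD].

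**Proposition 3.2.** *Let $k=\mathbb C$ and let $S/\mathfrak a$ be Du Bois. Then $F^1L_2^{i,j}=0$, and $\rho_{\mathfrak a}$ maps $C_2^{i,j}$ isomorphically onto $F^0L_2^{i,j}$.*

*Proof.* Write $M=M^j(\mathfrak a)$ and $D=D^j(\mathfrak a)=F_0M$. Let $U=\mathbb A^n\setminus\{0\}$, let $b\colon B\to\mathbb A^n$ be the blow-up of the origin, and let $u\colon U\to B$ be the inclusion. Put $\widetilde M=u_*(M|_U)$.

On the chart of $B$ with coordinates $z=x_s$ and $x_l/x_s$ for $l\ne s$, the sections of $\widetilde M$ are $M_{x_s}$. The vector field $z\partial_z$ is the Euler field, and it acts on the right as minus the degree. Thus $V_0=(M_{x_s})_{\ge0}$. By (H3), $F_{-1}\widetilde M=0$, and the sections of $F_0\widetilde M$ on this chart are $(D_{x_s})_{\ge0}$.

The Čech complex of these charts gives $H^a(B,F_0\widetilde M)=H^a(U,D)_{\ge0}$. By (H2), $F_{-1}H^a(U,M)=0$, and the natural map gives
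$$H^a(U,D)_{\ge0}\xrightarrow{\ \sim\ }F_0H^a(U,M).\tag{3.2}$$

We have $H^i_{\mathfrak m}(M)=H^{i-1}(U,M)$ for $i\ge2$, and an exact sequence of mixed Hodge modules
$$0\to H^0_{\mathfrak m}(M)\to M\to H^0(U,M)\to H^1_{\mathfrak m}(M)\to0.\tag{3.3}$$
Hence $F_{-1}H^i_{\mathfrak m}(M)=0$ for all $i$. It follows that $F^1L_2^{i,j}=0$, and that $F_0H^i_{\mathfrak m}(M)=F^0L_2^{i,j}$ lies in degree zero.

For $i\ge2$ the claim now follows from (3.2). For $i=0,1$, apply the exact functor $F_0$ to (3.3) and take degree zero. This identifies $F^0L_2^{0,j}$ and $F^0L_2^{1,j}$ with the kernel and cokernel of $D_0\to H^0(U,D)_0$. These are $C_2^{0,j}$ and $C_2^{1,j}$. ∎

## 4. Behaviour in the family

The next proposition is the central step. The $w$-grading on the special fibre rules out any jump in $C$.

**Proposition 4.1.** *If $S/J$ is F-pure or Du Bois, then $a_0$ and $a_1$ are isomorphisms.*

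*Proof.* Put $\mathcal E^j=\operatorname{Ext}^{n-j}_P(A,\Omega)$. F-pure and Du Bois local rings are cohomologically full [MSS, Lemma 3.3 and Remark 3.4]. For a flat graded family with cohomologically full special fibre, the modules $\mathcal E^j\otimes_{k[t]} k[t]_{(t)}$ are free over $k[t]_{(t)}$ [CV, Proposition 2.4]. So $t$ is a nonzerodivisor on every $\mathcal E^j$, and we have exact sequences
$$0\to\mathcal E^j(0,-1)\xrightarrow{\ t\ }\mathcal E^j\to D^j(J)\to0.$$

Fix $j$ and let $\Phi^i=H^i_{\mathfrak m}(\mathcal E^j)_{(0,*)}$. A finite free resolution of $\mathcal E^j$ shows that $\Phi^i$ is a finitely generated graded $k[t]$-module. The long exact sequence gives
$$0\to\Phi^i/t\Phi^i\to C_2^{i,j}(J)\to(0:_{\Phi^{i+1}}t)(-1)\to0.$$

By Proposition 3.1 or 3.2, the middle term embeds in $L_2^{i,j}(J)$. By Lemma 2.1 it is therefore concentrated in $w$-degree zero.

The left term now shows that every $\Phi^i$ is generated in $w$-degree zero, so it vanishes in negative $w$-degrees. The right term shows that $(0:_{\Phi^{i+1}}t)$ is concentrated in $w$-degree $-1$, so it is zero. Thus $\Phi^i=\Phi^i_0\otimes_kk[t]$, and both maps
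$$\Phi^i_0\to\Phi^i/t\Phi^i=C_2^{i,j}(J),\qquad\Phi^i_0\to\Phi^i/(t-1)\Phi^i=C_2^{i,j}(I)$$
are bijective. ∎

The next proposition uses the triviality of the family over $\mathbb G_m$. Ramkumar [Ra] uses the same principle for singular cohomology.

**Proposition 4.2.** *For $k=\mathbb C$, the map $\sigma$ is a morphism of mixed Hodge structures.*

*Proof.* It suffices to treat the second page. Regard $\Omega\cong\Omega\,dt$ as $\mathbb Q^H(n)[n+1]$ on $\mathbb A^n\times\mathbb A^1$. Then $\mathcal N=H^i_{\mathfrak m}(H^{n-j}_{\mathcal I}(\Omega))$ is the direct image of a mixed Hodge module on the $t$-axis, whose underlying module is
$$N=(0:_{\mathcal N}\mathfrak m)=\mathcal N_{(0,*)}.$$

For $c\in\{0,1\}$, let $\iota_c$ be the inclusion of $\{t=c\}$. The functor $\iota_c^!(1)[1]$ lifts derived reduction modulo $t-c$. It sends $\Omega$ to $\omega$, and it commutes with derived local cohomology by base change. The reduction maps
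$$N/(t-1)N\to L_2^{i,j}(I),\qquad N/tN\to L_2^{i,j}(J)$$
are composites of edge maps for this functor, so they are morphisms of mixed Hodge structures. The first is bijective, by the proof of Lemma 2.2.

Over $\mathbb G_m$, the coordinates $t^{-w_l}x_l$ trivialize the family and preserve the $t$-axis. So $N_t$ is a constant variation of mixed Hodge structure.

In terms of left $\mathscr D$-modules, the $w$-degree on $\mathcal N$ is the operator $t\partial_t+\sum w_l\partial_lx_l$, and the sum kills $N$. Hence the flat sections of $N_t$ are its elements of $w$-degree zero. By the proof of Lemma 2.2, these form $N_0=\mathcal L_2^{i,j}$.

The intermediate extension of $N_t$ is therefore the constant mixed Hodge module $N'=N_0\otimes\mathbb C[t]$. It is a subobject of $\overline N=\operatorname{im}(N\to N_t)$. The kernel of $N\to\overline N$ is a $\mathscr D$-module supported at $0$, so it is $t$-divisible and $N/tN\cong\overline N/t\overline N$. Now $\sigma$ is the composite
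$$L_2^{i,j}(I)\cong N'/(t-1)N'\cong N'/tN'\to\overline N/t\overline N\cong N/tN\to L_2^{i,j}(J),$$
in which every arrow is a morphism of mixed Hodge structures. ∎

## 5. Proof of Theorem A

**(1)** By (2.2) and Propositions 3.1 and 4.1, $\sigma\rho_I$ is an isomorphism. On the second page $\rho_I$ is surjective, by Proposition 3.1. So $\rho_I$ and $\sigma$ are bijective on the second page, and hence on all pages.

**(2)** First, $S/I$ is Du Bois. Indeed, a scheme is Du Bois near a Du Bois Cartier divisor [KS, Theorem 4.1], so $\operatorname{Spec}A$ is Du Bois near $t=0$. Its non-Du Bois locus is closed and stable under the contracting $\mathbb G_m$-action given by the $w$-grading, so it is empty. The open subscheme $\operatorname{Spec}(S/I)\times\mathbb G_m$ is thus Du Bois, and so is $S/I$.

By (2.2) and Propositions 3.2, 4.1 and 4.2, on the second page $\sigma$ is a morphism of mixed Hodge structures that is bijective on $F^0$. By strictness, its kernel and cokernel have $F^0=0$. Their Hodge types $(p,q)$ satisfy $p\le-1$, and by conjugation also $q\le-1$. So their weights are at most $-2$. The functor $H\mapsto H/W_{-2}H$ is exact, and therefore $\sigma$ induces an isomorphism of spectral sequences $L(I)/W_{-2}\cong L(J)/W_{-2}$.

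It remains to prove that $W_{-2}L_2^{i,j}(\mathfrak a)=0$ for every $\mathfrak a$ and every $(i,j)\in\Sigma$. The same vanishing then holds on later pages.

For $j\le i+1$ this follows from (3.1). For $(i,j)=(0,2)$ or $(1,3)$, consider the spectral sequence $W_{-2}L(\mathfrak a)$. No differential enters position $(i,j)$, because $i<2$. Every differential leaving it lands in a position $(i+r,i+r+1)$, where $W_{-2}$ vanishes. Thus $W_{-2}L_2^{i,j}=W_{-2}L_\infty^{i,j}$. This is zero because $H^{n-2}_{\mathfrak m}(\omega)=0$.

**(3)** Yanagawa's formula [Ya, Corollary 3.10] says that $\lambda_{i,j}(S/J)$ is the dimension of the multidegree-zero part of $\operatorname{Ext}^{n-i}_S(D^j(J),\omega)$. Hence $\dim C_2^{i,j}(J)\ge\dim L_2^{i,j}(J)$. By Proposition 3.2, $\rho_J$ is an isomorphism. By (2.2), $\rho_Ia_1a_0^{-1}\rho_J^{-1}$ is a section of $\sigma$.

Moreover $F^0L(J)=L(J)$ and $F^1L(J)=0$, so $L(J)$ is pure of type $(0,0)$. Part (2) now gives $\operatorname{Gr}_0^WL(I)\cong L(J)$.

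**(4)** Put $\Lambda(\mathfrak a)=\sum\lambda_{i,j}(S/\mathfrak a)u^iv^j$. The Künneth formula for Čech complexes, applied twice, shows that $\Lambda$ is multiplicative for sums of ideals in disjoint sets of variables.

Let $I_0$ be the ideal of maximal minors of a generic $2\times3$ matrix, and let $J_0$ be its square-free degree reverse lexicographic initial ideal. In characteristic zero (see [NV, §2]),
$$\Lambda(I_0)=v^3+u^2v^4+u^4v^4,\qquad\Lambda(J_0)=u^4v^4.$$
The zero ideal in one variable has $\Lambda=uv$. By Mayer–Vietoris, $\mathfrak b=(y_1,y_2)\cap(y_3,y_4)$ has $\Lambda=v+2u^2v^2$.

Form $I$ from $I_0$ by adjoining $a$ free variables and adding $b$ copies of $\mathfrak b$ in new variables. Then $I$ is equidimensional and has a square-free initial ideal $J$, and
$$\Lambda(I)-\Lambda(J)=(v^3+u^2v^4)(uv)^a(v+2u^2v^2)^b.$$
The inequality is therefore strict at $(a,a+b+3)$, and for $b=0$ also at $(a+2,a+4)$. As $a,b\ge0$ vary, these are all the pairs $0\le i\le j$ outside $\Sigma$. ∎

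## 6. Connectedness

The following formula extends Zhang's theorem [Z1] that $\lambda_{d,d}$ counts the components of the Hochster–Huneke graph. As in [NSW], the main tool is Mayer–Vietoris.

**Proposition 6.1.** *If $k$ is algebraically closed, then for every homogeneous $\mathfrak a\subseteq\mathfrak m$ and every $s\ge1$,*
$$\#G_s(\mathfrak a)=\sum_{j\ge s}\dim L^{j,j}_{j-s+2}(\mathfrak a).$$
*Moreover $L_2^{j,j}(\mathfrak a)=0$ unless $V(\mathfrak a)$ has a component of dimension $j$.*

*Proof.* For a closed cone $Y$, put $X_Y=R\Gamma_Y(\omega)[n]$ and $M_Y^j=H^{-j}(X_Y)$. By Grothendieck vanishing, $\dim\operatorname{Supp}M_Y^j\le j$. By Hartshorne–Lichtenbaum vanishing, equality requires a component of $Y$ of dimension $j$. This proves the last assertion.

Define $T_s(Y)=H^0_{\mathfrak m}(\tau_{\le-s}X_Y)_0$. There are natural maps
$$T_{s+1}(Y)\to T_s(Y),\qquad\epsilon_Y\colon T_s(Y)\to T_0(Y)=H^n_{\mathfrak m}(\omega)_0=k.$$
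The support bound makes $T_{j+1}\to T_j\to L_2^{j,j}\to0$ exact. The exact couple of the truncations then gives
$$L^{j,j}_{j-s+2}\cong\frac{T_j}{\operatorname{im}T_{j+1}+\ker(T_j\to T_s)}\cong\frac{\operatorname{im}(T_j\to T_s)}{\operatorname{im}(T_{j+1}\to T_s)}.$$
So we must show that $\dim T_s(Y)=\#G_s$.

*Step 1.* Let $Y$ be irreducible of dimension $e\ge s$. The completion of a graded domain at the vertex is a domain, so $\dim T_e=\lambda_{e,e}=1$ by [Z1]. Since $L_2^{j,j}=0$ for $j<e$, the maps $T_e\to T_s\to T_0=k$ are surjective, hence bijective. By functoriality, $\epsilon_Y\ne0$ on $T_s(Y)$ for every cone $Y$ of dimension at least $s$.

Now let $Y=Y_1\cup Y_2$ and $Z=Y_1\cap Y_2$. There is a Mayer–Vietoris triangle $X_Z\to X_{Y_1}\oplus X_{Y_2}\to X_Y$.

*Step 2.* If $\dim Z\le s-2$, then $M^j_Y=M^j_{Y_1}\oplus M^j_{Y_2}$ for $j\ge s$. So $T_s(Y)=T_s(Y_1)\oplus T_s(Y_2)$.

*Step 3.* Suppose that all components of $Y_1$ and $Y_2$ have dimension at least $s$, and that $\dim Z\ge s-1$. We claim that
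$$\dim T_s(Y)\le\dim T_s(Y_1)+\dim T_s(Y_2)-1.\tag{6.1}$$

Let $B$ be the fibre of $\tau_{\le-s}(X_{Y_1}\oplus X_{Y_2})\to\tau_{\le-s}X_Y$. Comparison with the Mayer–Vietoris triangle gives a map $B\to\tau_{\le1-s}X_Z$. Its cone is $Q[s-1]$, where $Q$ is the image of $M^{s-1}_Z$ in $M^{s-1}_{Y_1}\oplus M^{s-1}_{Y_2}$.

Since $\dim\operatorname{Supp}Q<s-1$, the map $H^0_{\mathfrak m}(B)_0\to T_{s-1}(Z)$ is surjective. The support bound also gives $H^1_{\mathfrak m}(B)=0$. Hence
$$H^0_{\mathfrak m}(B)_0\to T_s(Y_1)\oplus T_s(Y_2)\to T_s(Y)\to0$$
is exact. Follow the first map by the projection to $T_s(Y_1)$ and then by $\epsilon_{Y_1}$. Up to sign, the result is the surjection onto $T_{s-1}(Z)$ followed by $\epsilon_Z$. This is nonzero by Step 1, or trivially if $s=1$. So (6.1) holds.

By Step 2, we may discard the components of dimension less than $s$ and assume that $G_s$ is connected. Order its vertices so that each one after the first is adjacent to an earlier one. Step 1 and (6.1) give $\dim T_s(Y)\le1$ by induction. Equality holds because $\epsilon_Y\ne0$. ∎

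**Proof of Corollary B.** For algebraically closed $k$, the equality $\#G_s(I)=\#G_s(J)$ follows from Theorem A and Proposition 6.1.

Let $k$ be arbitrary and $J=\operatorname{in}_<(I)$ square-free. It suffices to show that the components of $V(I)$ are geometrically irreducible. Extend scalars to $\bar k$. The ideal $I$ remains radical, because $J$ does.

Suppose that $\mathfrak p\ne\mathfrak p'$ are conjugate minimal primes of $I$, and let $\mathfrak b$ be the intersection of all minimal primes other than $\mathfrak p$. Then $\operatorname{in}\mathfrak b\subseteq\operatorname{in}\mathfrak p'=\operatorname{in}\mathfrak p$, so
$$(\operatorname{in}\mathfrak b)^2\subseteq\operatorname{in}(\mathfrak b\mathfrak p)\subseteq J.$$
As $J$ is radical, $\operatorname{in}\mathfrak b=J$. Hence $\mathfrak b=I$, a contradiction.

Finally, for $1\le s\le d$, one has $c\ge s-1$ exactly when all components have dimension at least $s$ and $G_s$ is connected. A reduced ring $S/\mathfrak a$ has a component of dimension $j$ exactly when $\dim D^j(\mathfrak a)=j$. The modules $\mathcal E^j$ in Proposition 4.1 are graded and $t$-torsion-free, so $D^j(I)$ and $D^j(J)$ have the same Hilbert function. Thus the same dimensions occur among the components of $V(I)$ and of $V(J)$, and the assertion about $c$ follows. ∎

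## 7. Proof of Theorem C

Following Berkovich, we use the topology of the non-archimedean analytification in place of weight-zero cohomology.

Let $X=\operatorname{Proj}S/I$ and $K=k((t))$, and let $Z=X_K^{\mathrm{an}}$ be the Berkovich analytification. It is compact and Hausdorff. By [Be, Theorem 5.2], the generic fibre of a nondegenerate polystable formal scheme deformation retracts onto its skeleton, in any characteristic. For the smooth connected model $X\otimes_kk[[t]]$ the skeleton is a point. So $Z$ is contractible.

The Gröbner family gives a second flat projective model $\mathcal X=\operatorname{Proj}(A\otimes_{k[t]}k[[t]])$ of $X_K$, with special fibre $X_0=\operatorname{Proj}S/J$. For nonempty $\tau\subseteq\{1,\dots,n\}$, let $B_\tau$ be the $t$-adic completion of the coordinate ring of the chart $\{\prod_{a\in\tau}x_a\ne0\}$ of $\mathcal X$.

The algebras $B_{\{a\}}[1/t]$ define a finite affinoid cover $\mathcal Z=\{Z_a\}$ of $Z$, whose intersections have algebras $B_\tau[1/t]$. By flatness, $B_\tau[1/t]\ne0$ exactly when $\tau\in\Delta$. So the nerve of $\mathcal Z$ is $\Delta$.

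*Step 1: constant cochains give an isomorphism*
$$H^i(\Delta;K)\xrightarrow{\ \sim\ }\check H^i(\mathcal Z,\mathcal O).\tag{7.1}$$

Consider the map from the simplicial cochain complex $C^\bullet(\Delta;k[[t]])$ to the Čech complex of the $B_\tau$. Modulo $t$, it is the inclusion of the multidegree-zero part of the Čech complex of $\mathcal O_{X_0}$. Every other multidegree of total degree zero has both a positive and a negative entry. In such a multidegree $S/J$ vanishes, and by Hochster's formula so does its local cohomology. So the map is a quasi-isomorphism modulo $t$.

Both complexes consist of $t$-adically complete, $t$-torsion-free modules. Hence the map itself is a quasi-isomorphism. Inverting $t$ gives (7.1).

*Step 2: the map (7.1) is zero for $i>0$.*

A finite closed cover of a compact Hausdorff space can be enlarged to an open cover with the same nerve. Choose such open sets $O_a\supseteq Z_a$. The topological Čech cohomology $\check H^i(Z;K)$ vanishes, because $Z$ is contractible. So the finite-dimensional space $H^i(\Delta;K)$ maps to zero in the cohomology of the nerve of some open refinement of $\{O_a\}$.

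Points of $Z$ have bases of strictly affinoid neighbourhoods. We can therefore refine that open cover by a finite strictly affinoid cover $\{V_b\}$. Let $\mathcal V=\{Z_a\cap V_b\}$. It is an affinoid cover, since $Z$ is separated.

The cover $\mathcal V$ refines $\{O_a\}$ in two ways, through $\mathcal Z$ and through $\{V_b\}$. The two maps of nerves are contiguous, so they agree on cohomology. Hence the map
$$H^i(\Delta;K)\to H^i(\operatorname{Nerve}\mathcal V;K)$$
induced by the refinement of $\mathcal Z$ is zero.

By Tate's acyclicity theorem, $\check H^i(\mathcal Z,\mathcal O)\to\check H^i(\mathcal V,\mathcal O)$ is bijective. Its composite with (7.1) factors through the zero map above. So (7.1) is zero.

*Conclusion.* Steps 1 and 2 give $H^i(\Delta;k)=0$ for $i>0$. Also $\Delta$ is connected, being the nerve of a finite closed cover of a connected space. So $\Delta$ is acyclic over $k$. By Hochster's formula, $H^i_{\mathfrak m}(S/J)_{\ge0}=0$ for all $i$.

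The ring $S/I$ is a domain that is regular away from $\mathfrak m$, so $H^i_{\mathfrak m}(S/I)$ has finite length for $i<d$. By the equality of Hilbert functions in [CV, Theorem 1.3], the same holds for $H^i_{\mathfrak m}(S/J)$. Hochster's formula shows that such a module is concentrated in degree zero, so it vanishes. Thus $S/J$ is Cohen–Macaulay with negative $a$-invariant. By [CV, Theorem 1.3] again, so is $S/I$. ∎
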